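# Exact Force Correlations from Depinning to Equilibrium in Nucleic-Acid Unzipping

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a soft trap opens a double helix, the force fluctuates. Its correlator is known in two limits: zero-temperature depinning, used for RNA-DNA peeling, and equilibrium, used for hairpin unzipping. We solve the crossover between them. For base pairs that open and close thermally, we prove that the force has a universal scaling limit, governed by one parameter $h\propto Tm^{2/3}\ln(1/v)$ built from temperature, stiffness and velocity. We obtain the mean force and the full correlator for every $h$ in terms of Airy functions. The Gumbel correlator of peeling emerges for $h\to0$, with no adjustable scale and without assuming Gaussian binding energies.

## I. Introduction

Single-molecule experiments give direct access to the force correlator $\Delta(w)$, on which the functional renormalization group for disordered systems is built [1]. A trap of stiffness $m^2$ is moved at velocity $v$, and the covariance of the force is recorded at trap positions a distance $w$ apart.

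Wiese, Bercy, Melkonyan and Bizebard [2] did this for the peeling of an RNA-DNA duplex. After adjusting two scales, they found agreement with the zero-temperature depinning result [3]

$$\Delta_{\rm Gumbel}(x)=\frac{x^2}{2}+{\rm Li}_2\big(1-e^{|x|}\big)+\frac{\pi^2}{6}.\tag{1}$$

Their argument takes the microscopic forces to be Gaussian and neglects thermal activation. Hairpin unzipping was later found [4] to follow a different function, the equilibrium correlator of the Sinai model [5]. Since both experiments are done at room temperature, three questions arise:

(i) Are the correlations universal at finite temperature, for realistic, bounded binding energies?

(ii) What is the correlator between the two limits?

(iii) What fixes its amplitude and range?

Ter Burg and Wiese [6] studied the crossover numerically. They identified the variable $Tm^{2/3}\ln(1/v)$ and fitted the mean force by a stretched exponential. Analytically, Groeneboom [7] treated the global minimum of a Brownian potential in a parabola. Le Doussal and Monthus [8] obtained the statistics of all deep extrema of that landscape, and the relaxation in it, for a parabola *at rest*. The correlator of a driven system involves two positions of the parabola, and to our knowledge it has not been computed in the crossover.

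Here we answer the three questions for the standard one-coordinate model of unzipping. The key step is a renewal identity, which reduces the problem with two parabolas to two problems with one.

## II. Theory

Let $n\ge0$ count the opened base pairs, with lengths measured in units of the extension gained per pair. Opening pair $k$ costs a free energy $\epsilon_k$, of mean $F_{\rm eq}$. After absorbing this mean in a shift of $w$, the energy and the measured force are [4,9]

$$\mathcal E_w(n)=V(n)+\frac{m^2}{2}(w-n)^2,\qquad V(n)=\sum_{k=1}^n(\epsilon_k-F_{\rm eq}),\qquad F=F_{\rm eq}+m^2(w-n).\tag{2}$$

The molecule starts closed, $n(0)=0$, and $w=vt$. A step $n\to n\pm1$ has rate $\varphi\big(\mathcal E_w(n\pm1)-\mathcal E_w(n)\big)$. The function $\varphi$ is positive, continuous and non-increasing, and obeys detailed balance, $\varphi(E)/\varphi(-E)=e^{-E/T}$. Metropolis and Glauber rates are examples.

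Let $B$ be a Brownian motion with $\langle[B(u)-B(u')]^2\rangle=2|u-u'|$. We assume that the $\epsilon_k$ are bounded and stationary, and that for some $\sigma>0$ and $C$,

$$\frac{V(\lfloor Nu\rfloor)}{\sqrt{\sigma N}}\Rightarrow B(u),\qquad P\Big(\max_{k\le N}|V(k)|\ge y\sqrt N\Big)\le Ce^{-y^2/C}.\tag{3}$$

The first condition is the functional central-limit theorem. Both are standard for nearest-neighbor energies on a sequence of independent letters, or on an irreducible aperiodic Markov sequence. In these cases $2\sigma=\sum_k\langle\epsilon_0\epsilon_k\rangle^{\rm c}$.

Disorder and trap balance at a length $\rho$ and an energy $E_m$, which we compare to the Arrhenius barrier $\Gamma$:

$$\rho=\Big(\frac{4\sigma}{m^4}\Big)^{1/3},\qquad E_m=\frac{m^2\rho^2}{2}=\Big(\frac{2\sigma^2}{m^2}\Big)^{1/3},\qquad \Gamma=T\ln\frac1v,\qquad h=\frac{\Gamma}{E_m}.\tag{4}$$

In these units, with $u=n/\rho$ and $x=w/\rho$, the landscape becomes

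$$H_x(u)=B(u)+(u-x)^2 .\tag{5}$$

Scan $H_x$ to the right from a point $a$, and stop at the first point $\tau$ where it lies $h$ above its running minimum. Let $U_a(x)$ be the position of that minimum. This is the first valley that cannot be left over a barrier smaller than $h$, a notion familiar from Sinai diffusion [10]. We write $U=U_{-\infty}$ and define

$$\bar u(a)=\langle U_a(0)\rangle,\qquad f_h=-\langle U(0)\rangle,\qquad \Delta_h(x)=\langle U(0)U(x)\rangle^{\rm c}.\tag{6}$$

**Theorem 1 (universality).** *Fix $T>0$, and let $m,v\to0$ with $\Gamma/E_m\to h\in(0,\infty)$. For any $x_1,\dots,x_k>0$, the positions $n/\rho$ at $w=\rho x_i$ converge jointly to $U_0(x_i)$, in law and with all moments. On the plateau, reached by then taking the $x_i$ large at fixed differences,*

$$\langle F\rangle-F_{\rm eq}\simeq m^2\rho\,f_h,\qquad \Delta(w):=\langle F(w')F(w'+w)\rangle^{\rm c}\simeq m^4\rho^2\,\Delta_h(w/\rho).\tag{7}$$

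The proof is in Appendix A. The sequence enters only through $F_{\rm eq}$ and $\sigma$.

## III. Exact Solution and Universal Signal

Consider the scan of $H_0$. Let $g(u)$ be the position of the running minimum, and $X(u)=H_0(u)-H_0(g(u))$ the height above it. Then $\tau$ is the first point with $X=h$, and $U(0)=g(\tau)$. Let $d_y$ be the first zero of $X$ after $y$. The events $U(0)>y$ and $d_y<\tau$ coincide.

Now move the trap to $x\ge0$. This lowers every increment of the landscape, so the height above the running minimum can only decrease. If $d_y<\tau$, the scan of $H_x$ has therefore not stopped before $d_y$, and it is also at its running minimum there. Hence $U(x)=U_{d_y}(x)$, which depends only on the increments of $B$ beyond $d_y$. Since $d_y$ is a stopping time, the strong Markov property gives the *renewal identity*

$$\big\langle \mathbf 1_{U(0)>y}\,\Phi(U(x))\big\rangle=\Big\langle \mathbf 1_{d_y<\tau}\,\big\langle\Phi(U_d(x))\big\rangle_{d=d_y}\Big\rangle\tag{8}$$

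for any integrable observable $\Phi$.

Take $\Phi(u)=u$, for which the inner average is $x+\bar u(d-x)$. Subtract the disconnected part and integrate over $y$. The map $y\mapsto d_y$ sends the measure $dy$ to $dg$, so

$$\Delta_h(x)=\Big\langle\int_{u<\tau}\big[\bar u(u-x)+f_h\big]\,dg(u)\Big\rangle .\tag{9}$$

It remains to find the mean rate at which the running minimum advances. For a scan started at $a$, we define it by $S_a(u)\,du=\langle \mathbf 1_{u<\tau}\,dg(u)\rangle$, and set $S=S_{-\infty}$. It is expressed through the functions

$$\psi_z(r)=\pi\big[{\rm Ai}(z+r){\rm Bi}(z+h)-{\rm Bi}(z+r){\rm Ai}(z+h)\big],\qquad M(z)=\frac{\partial_r\psi_z(0)}{\psi_z(0)},\tag{10}$$

$$b(z)=\frac1{{\rm Ai}(z)}\exp\Big[-\int_z^\infty\frac{{\rm Ai}(z'+h)\,dz'}{{\rm Ai}(z')\,\psi_{z'}(0)}\Big],\qquad b_a(z)=e^{a^3/3}\,b(z)\int_z^\infty\frac{e^{-az'}dz'}{b(z')},\tag{11}$$

with $b_{-\infty}:=b$. Ratios $b(z)/b(z')$ are the edge blocks of Ref. [8].

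**Theorem 2 (exact correlator).** *For every $h>0$ and $u>a\ge-\infty$,*

$$S_a(u)=-e^{-u^3/3}\int_{1-i\infty}^{1+i\infty}\frac{dz}{2\pi i}\,e^{zu}\,M'(z)\,b_a(z).\tag{12}$$

*The mean positions are*

$$\bar u(a)=a+\int_a^\infty S_a(u)\,du,\qquad f_h=\int_{-\infty}^0[1-S(u)]\,du-\int_0^\infty S(u)\,du,\tag{13}$$

*and the correlator is*

$$\boxed{\ \Delta_h(x)=\int_{-\infty}^\infty du\;S(u)\,\big[\bar u(u-|x|)+f_h\big].\ }\tag{14}$$

*It has a linear cusp: $\Delta_h'(0^+)=-\int S\,d\bar u$ is finite and strictly negative.*

Equation (14) is Eq. (9). The other statements are proved in Appendix B. The two known correlators are the end points of this family, as shown in Appendix C.

**Theorem 3 (limits).** *For $h\to0$,*

$$(2h)^2\Delta_h\Big(\frac{x}{2h}\Big)\to\Delta_{\rm Gumbel}(x),\qquad f_h=\frac{\Lambda+\gamma_{\rm E}+o(1)}{2h},\tag{15}$$

*where $\gamma_{\rm E}$ is Euler's constant and $\Lambda$ is the large root of $\Lambda^2e^{-\Lambda}=2h^3$. For $h\to\infty$,*

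$$f_h=\exp\Big[-\Big(\frac{8}{3\sqrt3}+o(1)\Big)h^{3/2}\Big].\tag{16}$$

*An expression of the same form bounds $\sup_x|\Delta_h(x)-\Delta_\infty(x)|$ from above. Here $\Delta_\infty$ is the equilibrium correlator, given for $x>0$ by*

$$\Delta_\infty(x)=\frac{e^{-x^3/12}}{8\pi^{3/2}\sqrt x}\iint d\lambda_1d\lambda_2\;e^{\frac{ix}2(\lambda_1+\lambda_2)-\frac{(\lambda_1-\lambda_2)^2}{4x}}\;\frac{{\rm Ai}'(i\lambda_1)^2-i\lambda_1{\rm Ai}(i\lambda_1)^2}{{\rm Ai}(i\lambda_1)^3\,{\rm Ai}(i\lambda_2)}.\tag{17}$$

Equation (17) represents by a double integral the covariance that Refs. [4,5] give as a triple integral. As a check, let $x\to0$ and integrate by parts. This yields

$$\Delta_\infty(0)=-\frac1{6\pi i}\int_{-i\infty}^{i\infty}\frac{z\,dz}{{\rm Ai}(z)^{2}},$$

which is the known variance of the position of the global minimum [11].

## IV. Scales and Interpretation

In physical units, Eq. (15) reads

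$$\Delta(w)\simeq\Big(\frac\sigma\Gamma\Big)^2\Delta_{\rm Gumbel}\Big(\frac{m^2\Gamma}{\sigma}\,w\Big),\qquad \langle F\rangle-F_{\rm eq}\simeq\frac\sigma\Gamma\,(\Lambda+\gamma_{\rm E}).\tag{18}$$

This is the shape observed in Ref. [2], now with both scales predicted. Its origin is different, however. At zero temperature Eq. (1) depends on the extreme tail of the local force, which the central-limit theorem does not control. A finite table of binding energies has no such tail. At finite temperature the obstacles are barriers built from many base pairs, and their heights have an exponential tail for every ensemble obeying Eq. (3).

The root-mean-square force fluctuation in this regime is $\pi\sigma/(\sqrt6\,\Gamma)$. It is independent of the stiffness and decreases on slower pulling. The correlation length $\sigma/(m^2\Gamma)$ limits the resolution along the sequence. Slower pulling shortens it until $h$ is of order one, after which it saturates at order $\rho$.

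The cusp is present for all $h$. A cusp seen on the scale $\rho$ is therefore no evidence that thermal activation is negligible. A better indicator is the hysteresis. Closing is described by the mirror-image construction, so the loop has width $2m^2\rho f_h$.

Our parameter $h$ is proportional to the variable proposed in Ref. [6]. The mean force was fitted there with a stretching exponent of about $0.55$, whereas Eq. (16) shows that the asymptotic exponent in the model (2) is $3/2$. This decay is controlled by the tail of the largest barrier, a quantity studied in Ref. [8]. Appendix C derives the constant independently.

One specific sequence suffices to measure $\Delta_h$. Appendix A shows that the limiting trajectory is fixed by the landscape, so repeated pulls coincide on the scale $\rho$. Moreover, $U(x)-x$ is a stationary functional of white noise and hence ergodic. Averaging along one long plateau thus gives the ensemble result.

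These statements are asymptotic. We give no rate of convergence in $m$, and the limits of Theorem 3 are taken after that of Theorem 1. The model has a constant stiffness and omits folding of the released strand. We have not reanalyzed the data of Refs. [2,4], and do not claim a value of $h$ for them. The direct test would be to vary $v$ or $m^2$ for one construct and compare with Eqs. (7) and (14).

## Appendix A: Tail bounds and proof of Theorem 1

**Tail bounds.** The height is a reflected Brownian motion,

$$dX=dB+2u\,du+dL,$$

where $L$ increases only when $X=0$.

For $u\le-\kappa/2<0$, $X$ is dominated by the stationary reflected motion with drift $-\kappa$. That motion has density $\kappa e^{-\kappa r}$ and $\langle dL\rangle=\kappa\,du$. Itô's formula for $e^{\kappa X}$ shows that it reaches $h$ in a unit interval with probability at most $(1+\kappa h+\kappa^2)e^{-\kappa h}$. Summing over intervals, for $k>0$,

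$$P(\tau\le-k)\le\sum_{j=k,k+1,\dots}(1+2jh+4j^2)\,e^{-2jh}.\tag{A1}$$

To stay in $(0,h)$ over a unit interval, $X$ needs an increment of modulus below $h$. Whatever the drift, this has probability at most $\alpha:=P(|B(1)|<h)<\min(1,h)$. Thus, for integer $k$,

$$P\big(U(0)\le u\big)\le P(\tau\le u+k)+\alpha^k.\tag{A2}$$

Also, $U_a(0)$ lies to the left of the global minimum of $H_0$ on $[a,\infty)$. Hence all moments of $U$ and $U_a$ are finite.

For $a<a'$ we have $U_a=U_{a'}$ whenever $U_a\ge a'$. So $U_a$ is non-decreasing in $a$, and $U_a\to U$ with all moments as $a\to-\infty$. By translation invariance, this is the plateau limit in Theorem 1.

**Trap at rest.** By Skorokhod's representation we may assume that $V(\lfloor\rho u\rfloor)/E_m\to B(u)$ almost surely, uniformly on bounded intervals. Fix $x>0$ and write $u_*=U_0(x)$. Almost surely there exist $\eta>0$ and $\tau'>\tau$ such that

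- $u_*$ is the unique minimum of $H_x$ on $[0,\tau']$;
- all rises of $H_x$ within $[0,u_*]$ are smaller than $h-2\eta$;
- $H_x(\tau')-H_x(u_*)>h+2\eta$.

The last property holds because Brownian motion exceeds a level immediately after reaching it. Together they make $u_*$ stable under small uniform perturbations of $H_x$.

Freeze the trap at $w=\rho x$, and run the chain from $0$ for a time $t$ with $T\ln t/E_m\to h$. Let $n_*$ minimize $\mathcal E_w$ on $[0,\rho\tau']$, so that $n_*/\rho\to u_*$. On this interval all rates lie between two positive constants. The mean time to reach $n_*$ is

$$\sum_{n<n_*}\sum_{k\le n}\frac{e^{[\mathcal E_w(n)-\mathcal E_w(k)]/T}}{\varphi(\mathcal E_w(n+1)-\mathcal E_w(n))}\le C\rho^2e^{(h-\eta)E_m/T}\ll t.\tag{A3}$$

For the chain started at $n_*$, reversibility gives at all times

$$P(n)\le e^{-[\mathcal E_w(n)-\mathcal E_w(n_*)]/T}.\tag{A4}$$

The expected number of forward jumps onto $\lfloor\rho\tau'\rfloor$ before time $t$ is therefore at most $Ct\,e^{-(h+\eta)E_m/T}\to0$. Summing Eq. (A4) over the sites below $\rho\tau'$ with $|n-n_*|>\varepsilon\rho$ also gives a vanishing probability. Hence $n(t)/\rho\to u_*$ in probability.

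**Moving trap.** Forward rates increase with $w$ and backward rates decrease. Chains can thus be coupled so that their order is preserved. At time $\rho x/v$, the driven chain lies

- below a chain frozen at $\rho x$ and run from $0$ for a time $\rho x/v$;
- above a chain frozen at $\rho(x-\delta)$ and run from $0$ for a time $\rho\delta/v$.

Both durations satisfy $T\ln t/E_m\to h$, since $\ln\rho\ll E_m$. The two bounds converge to $U_0(x)$ and $U_0(x-\delta)$. Letting $\delta\to0$ proves convergence in probability for the given landscape, and therefore joint convergence for several $x_i$.

**Moments.** The same coupling bounds $n$ from above by a variable with the Gibbs distribution at $w=\rho x$. Put $y=n/\rho-x$, and let $Z$ be the positive part of $\sup_n[\,|V(n)|/E_m-y^2/2\,]$. Applying Eq. (3) on dyadic intervals bounds all moments of $Z$ uniformly in $m$.

Comparison with the site $\lfloor\rho x\rfloor$ shows that a site with $y^2\ge8Z+8$ has Gibbs probability at most $e^{-E_my^2/4T}$. All moments of $n/\rho$ are thus uniformly bounded, and so they converge. ∎

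## Appendix B: Proof of Theorem 2

The function $\psi_z$ solves $\partial_r^2\psi=(z+r)\psi$, with $\psi_z(h)=0$ and $\partial_r\psi_z(h)=-1$. Its Wronskian with ${\rm Ai}(z+r)$ gives

$$M(z)=\frac{{\rm Ai}'(z)}{{\rm Ai}(z)}-\frac{{\rm Ai}(z+h)}{{\rm Ai}(z)\psi_z(0)},\qquad\text{so that}\qquad b'=-Mb.\tag{B1}$$

For $z\ge0$ we have $M(z)<0$. By the Feynman–Kac formula, $\psi_z(r)/\psi_z(0)$ is positive on $[0,h)$ and decreasing in $z$.

Define

$$\Theta_z(u,r)=e^{u^3/3-ur-zu}\,\frac{\psi_z(r)}{\psi_z(0)}.\tag{B2}$$

Direct differentiation gives $(\partial_u+\partial_r^2+2u\,\partial_r)\Theta_z=0$, and $\Theta_z(u,h)=0$. Itô's formula then yields

$$d\Theta_z(u,X)=\partial_r\Theta_z\,dB+[M(z)-u]\,e^{u^3/3-zu}\,dL.\tag{B3}$$

**Finite $a$.** We first justify averaging Eq. (B3) up to $\tau$. For $z=0$ the last term is negative when $u>0$, while $\Theta_0\ge0$. So the mean of the stopped $\Theta_0$ stays bounded, and $\langle\int_a^\tau e^{u^3/3}dL\rangle$ is finite. For $z>0$ we have $\Theta_z\le e^{-zu}\Theta_0$. Boundary terms at $u\to\infty$ therefore vanish, even with polynomial weights.

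Set $\ell(z)=\langle\int_a^\tau e^{u^3/3-zu}dL\rangle$. The average of Eq. (B3) is

$$\ell'+M\ell=-e^{a^3/3-za}.\tag{B4}$$

One solution is $b_a$. The homogeneous solution $b$ grows like $\exp(\frac23z^{3/2})$, whereas $\ell$ and $b_a$ are $O(e^{-za})$. Hence $\ell=b_a$.

Next use the product rule $d(g\Theta_z)=g_-\,d\Theta_z+\Theta_z\,dg$. The measure $dg$ is carried by the zeros of $X$, and $g_-(u)=u$ for $dL$-almost every $u$. Averaging from $a$ to $\tau$ gives

$$\Big\langle\int_a^\tau e^{u^3/3-zu}\,dg\Big\rangle=-a\,e^{a^3/3-za}+M\ell'+\ell''=-M'(z)\,b_a(z).\tag{B5}$$

The last step is the $z$-derivative of Eq. (B4). Laplace inversion gives Eq. (12). The first formula in Eq. (13) follows from $U_a(0)=a+\int_a^\tau dg$.

**The case $a=-\infty$.** Since $b(z){\rm Ai}(z)\to1$ for $z\to\infty$, and $\int_{\mathbb R}e^{-az}{\rm Ai}(z)\,dz=e^{-a^3/3}$ for $a<0$, we have $b_a(z)\to b(z)$ as $a\to-\infty$.

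Restart the infinite scan at $d_a$, on the event $d_a<\min(a+1,\tau)$, whose probability tends to one. Apply Eq. (B5) from $d_a$ on. Fatou's lemma shows that the transform for $a=-\infty$ is finite. Dominated convergence then identifies it as $-M'b$.

For the mean force, write $\langle U(0)\rangle=\langle g(\min(s,\tau))\rangle+\int_s^\infty S$ and let $s\to-\infty$. Comparison with a constant drift $2s$ gives $\langle s-g(s)\rangle=O(s^{-2})$. The event $\tau\le s$ contributes negligibly, by Eqs. (A1) and (A2). This proves the second formula in Eq. (13).

**Cusp.** For large $|z|$ with ${\rm Re}\,z\ge1$, we have $b\simeq1/{\rm Ai}$ and $M'=O(|z|^{-1/2})$. Equation (12) then shows that $S$ is analytic and is $O(e^{u-u^3/3})$ for $u>0$. Moving the contour to the saddle point $z=u^2$ shows that $S$ is bounded for $u\to-\infty$. From Eq. (14),

$$\frac{\Delta_h(0)-\Delta_h(x)}{x}=\int d\bar u(s)\,\frac1x\int_s^{s+x}S(u)\,du\ \xrightarrow[x\to0^+]{}\ \int S\,d\bar u<\infty.\tag{B6}$$

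The limit is positive, because $S\ge0$ has only isolated zeros and $\bar u$ is continuous, non-decreasing and not constant. ∎

## Appendix C: Proof of Theorem 3

**Small $h$.** Write $u=(y-\Lambda)/2h$. The drift of $X$ is $-\kappa$, with $\kappa h=\Lambda-y$. For constant $\kappa$, the distance $\theta$ needed to go from $0$ to $h$ satisfies [12]

$$\langle e^{-s\theta}\rangle=\frac{\gamma\,e^{-\kappa h/2}}{\gamma\cosh\gamma h-\frac\kappa2\sinh\gamma h},\qquad\gamma=\sqrt{s+\kappa^2/4}.\tag{C1}$$

As $\kappa h\to\infty$, $\theta$ becomes exponentially distributed, with mean $e^{\kappa h}/\kappa^2\simeq e^{-y}/2h$.

Cut a bounded $y$-interval into blocks of width $\varepsilon$, and bound the drift in each block by its extreme values. At the start of a block, $X$ is dominated by an exponential variable of mean $1/\kappa$. It therefore hits $0$ before $h$ with probability tending to one, and each block may be started from $X=0$. Taking $h\to0$ and then $\varepsilon\to0$, a scan started at $y_0$ survives to $y$ with probability $\exp(e^{y_0}-e^y)$.

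For $y\le0$, Eq. (A1) bounds the probability of stopping before $y$ by $C(1+y^2)e^y$, uniformly in small $h$. So $y_0=-\infty$ is allowed.

An excursion of $X$ covers a given unit interval with probability below $h$. On the scale $1/2h$ we may thus identify $U$ with $\tau$, and $d_u$ with $u$. For $Y(x)=2hU(x/2h)+\Lambda$, Eq. (8) gives

$$P\big(Y(0)>y,\ Y(x)>y'\big)\to\exp\big[-e^y-e^{-x}(e^{y'}-e^y)\big],\qquad y'\ge y.\tag{C2}$$

Moments converge as well. Equation (A2) with $k=\lfloor|y|/4h\rfloor$ gives a uniform exponential bound on the left tail. For $y\ge0$, the mean remaining distance to $\tau$ is at most $1/2h$, from any height. Iterating Markov's inequality then bounds the right tail exponentially.

Hence $\langle Y(0)\rangle\to-\gamma_{\rm E}$. With $\xi$ a unit exponential variable, the covariance tends to

$$\int dy\,e^{-e^y}\Big\langle\ln\Big(1+\frac{e^{y-x}}{\xi}\Big)\Big\rangle=\int_0^\infty\frac{\ln(1+ke^{-x})}{k(1+k)}\,dk.\tag{C3}$$

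This equals $\pi^2/6$ at $x=0$ and has derivative $-x/(e^x-1)$. It is therefore the function (1), which proves Eq. (15).

**Large $h$.** Write $U^h=U(0)$, and let $U^\infty$ be the position of the global minimum. Then $U^h$ increases with $h$ to $U^\infty$, and $f_h=\langle U^\infty-U^h\rangle$.

If $U^h\ne U^\infty$, there are points $u_1<u_2<u_3$ with $H_0(u_2)-H_0(u_1)\ge h$ and $H_0(u_2)-H_0(u_3)\ge h$. By Eq. (A1) and Gaussian tail bounds, we may require $|u_i|\le K\sqrt h$ for a large constant $K$. Rounding the points to integers lowers $h$ by at most $\varepsilon h$, except with probability $e^{-c_\varepsilon h^2}$.

For $u_2=j$ and gaps $l_\pm$, two independent Gaussian increments, of variances $2l_\pm$, must exceed $h+l_\pm^2\pm2jl_\pm$. Apply the exponential Chebyshev inequality with parameters $\lambda_\pm=\max(\lambda\pm2j,0)$, where $\lambda=2\sqrt{h/3}$. For all $j$ and $l_\pm$, the probability is at most

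$$e^{-(\lambda_++\lambda_-)(h-\lambda^2/4)}\le e^{-8(h/3)^{3/2}}.\tag{C4}$$

There are only $O(h^{3/2})$ triples, and the moments of $U^h$ are bounded uniformly for $h\ge1$. Hölder's inequality gives the upper bounds on $f_h$ and on $|\Delta_h-\Delta_\infty|$.

For the lower bound, let $A$ be the event that $H_0(0)-H_0(\pm\sqrt{h/3})\ge h$ for both signs. Its probability is $e^{-(8+o(1))(h/3)^{3/2}}$. By reflection symmetry, $\langle \mathbf 1_AU^\infty\rangle=0$. On $A$ we have $U^h<0$, and even $U^h\le-1$ unless $H_0$ varies by $h$ on $[-1,0]$. Hence $f_h\ge P(A)-e^{-ch^2}$, which proves Eq. (16).

**The case $h=\infty$.** Appendix B applies with $\tau=\infty$, $\psi_z(r)={\rm Ai}(z+r)$ and $b=1/{\rm Ai}$. Thus $-M'=M^2-z$.

To find $\bar u$, let $G(a,r)$ be the mean of $L(\infty)$ for a start at $X(a)=r$. Differentiating the minimal energy with respect to the trap position gives $\partial_aG(a,0)=-2[\bar u(a)-a]$. Also, $-\partial_rG$ is the probability of ever reaching zero.

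The backward equation at $r=0$ then reads $\partial_aG=2a-q(a)$, where $q(a)$ is the slope at $r=0$ of the probability of never reaching zero. Using Groeneboom's formula for this slope [7],

$$\bar u(a)=\frac{q(a)}2=\frac{e^{a^3/3}}{2}\int_{-\infty}^\infty\frac{d\lambda}{2\pi}\,\frac{e^{-i\lambda a}}{{\rm Ai}(i\lambda)}.\tag{C5}$$

Insert this and Eq. (12) into Eq. (14). The integral over $u$ is Gaussian and gives Eq. (17). ∎

## References

[1] K. J. Wiese, Rep. Prog. Phys. **85**, 086502 (2022).

[2] K. J. Wiese, M. Bercy, L. Melkonyan and T. Bizebard, Phys. Rev. Research **2**, 043385 (2020), arXiv:1909.01319.

[3] P. Le Doussal and K. J. Wiese, Phys. Rev. E **79**, 051105 (2009).

[4] C. ter Burg, P. Rissone, M. Rico-Pasto, F. Ritort and K. J. Wiese, Phys. Rev. Lett. **130**, 208401 (2023), arXiv:2210.00777.

[5] P. Le Doussal, Ann. Phys. (N.Y.) **325**, 49 (2010), arXiv:0809.1192.

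[6] C. ter Burg and K. J. Wiese, arXiv:2201.12652.

[7] P. Groeneboom, Probab. Theory Relat. Fields **81**, 79 (1989).

[8] P. Le Doussal and C. Monthus, Physica A **317**, 140 (2003), arXiv:cond-mat/0204168.

[9] D. K. Lubensky and D. R. Nelson, Phys. Rev. E **65**, 031917 (2002); S. Cocco, J. F. Marko and R. Monasson, Eur. Phys. J. E **10**, 153 (2003).

[10] Ya. G. Sinai, Theory Probab. Appl. **27**, 256 (1983); J. Neveu and J. Pitman, Lecture Notes in Math. **1372**, 239 (1989); P. Le Doussal, C. Monthus and D. S. Fisher, Phys. Rev. E **59**, 4795 (1999). The argument for a trap at rest in Appendix A follows this standard localization picture.

[11] S. Janson, *Moments of the location of the maximum of Brownian motion with parabolic drift*, arXiv:1209.3867, Theorem 1.1, where the variance is credited to Groeneboom.

[12] H. M. Taylor, Ann. Probab. **3**, 234 (1975).
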